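# Superradiant stability of charged dilaton black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a charged scalar test field on the static black holes of Einstein–Maxwell–dilaton theory in dimension $D\ge4$. If the dilaton coupling satisfies $a^2\le 2(D-3)^2/(D-2)$, there are no growing modes and no real modes, for any mass, charge and angular momentum of the field. This covers all Reissner–Nordström black holes, the extremal ones included. The bound is sharp: for every larger coupling, nearly extremal black holes carry exponentially growing massless modes. The stability proof factorizes the inverse square root of the radial potential into a concave and a convex function.

**Contents.** 1. Introduction. 2. The one-dimensional barrier. 3. The dilaton black holes. 4. Conclusions.

## 1 Introduction

A charged black hole amplifies charged scalar waves of low frequency [1]. The conserved energy of such waves is not positive, so it does not decide whether there are solutions growing in time. We consider this problem for the static black holes [2, 3, 4] of the theory
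$$
\mathcal L=\mathrm{Scal}-\tfrac12(\partial\psi)^2-\tfrac14e^{a\psi}F^2 . \tag{1.1}
$$
They include the Reissner–Nordström black holes ($a=0$), the string black holes ($a^2=\frac2{D-2}$) and the Kaluza–Klein black holes ($a^2=\frac{2(D-1)}{D-2}$).

Two methods have been applied. The first looks for a potential well at frequencies below the mass of the field. No such well exists for Reissner–Nordström black holes, as shown by Hod [5] for $D=4$ and by Huang [6] for $D\ge5$, or for the four-dimensional string black hole [7]. This says nothing about massless fields or about frequencies above the mass. The omission matters: Mai, Yang and Lü [8] found unstable radiating modes numerically on extremal multi-charge black holes.

The second method is Whiting's integral transformation, which proves mode stability of the Kerr black hole [9, 10, 11]. It needs a radial equation of Heun type, which is not available for general $D$ and $a$. Even for the massless field on the four-dimensional Reissner–Nordström black hole it covers only some of the frequencies. Away from extremality, Gajic [12] therefore has to assume mode stability on the real axis. For recent progress on rotating black holes with a cosmological constant see Hintz [13].

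We determine exactly the couplings for which stability holds. *All black holes of the theory (1.1) are mode stable against all charged scalar test fields if and only if*
$$
a^2\le\frac{2(D-3)^2}{D-2}. \tag{1.2}
$$
In particular, the four-dimensional Kaluza–Klein black hole is unstable near extremality.

The idea can be seen on the massless $s$-wave for $D=4$, $a=0$. In the variable $s$ defined by $\partial_s=(r-r_+)(r-r_-)\partial_r$, the radial equation reads
$$
\ddot R+VR=0,\qquad V=r^2(\omega r-q)^2 .
$$
A real superradiant mode would be a wave that crosses the point $r=q/\omega$ without reflection. We write
$$
V^{-1/2}=\varphi\,\chi,\qquad \varphi=\frac1r,\qquad \chi=\frac1{|\omega r-q|}.
$$
The first factor is concave in $s$, and the second is convex on each side of $r=q/\omega$. Each factor controls one side of an invariant disc for $\dot R/R$. The discs force $|R|/\varphi$ to grow towards the barrier from both sides, whereas the equation forbids a maximum of $|R|/\varphi$ at the barrier. The same factorization works in the whole range (1.2).

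Invariant discs for the Riccati equation were developed by Finster and Smoller [14], and monotonicity theorems for $|R|$ go back to Hartman [15]. The passage from real to complex frequencies by continuity is classical [16]. The instability is of the same kind as Friedman's ergoregion instability [17]. For $D=4$ the value $a=1$ is the one at which Holzhey and Wilczek [18] found a qualitative change in the behaviour of extremal black holes.

Section 2 treats a general one-dimensional barrier. Section 3 sets up the black hole problem, states the results, and proves stability and then instability. Section 4 is a summary.

## 2 The one-dimensional barrier

### 2.1 The Riccati equation

A dot denotes $d/ds$. Consider $\ddot R+VR=0$ with real continuous $V$. The flux $\operatorname{Im}(\bar R\dot R)$ is constant. If it is positive, then $m=\dot R/R$ takes values in the upper half-plane $\mathbb H$ and satisfies
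$$
\dot m=-m^2-V. \tag{2.1}
$$
The flow of (2.1) consists of real Möbius maps, so it preserves the hyperbolic distance in $\mathbb H$.

### 2.2 Absence of total transmission

Let $s_-<\tau_-\le\tau_+<s_+$. Suppose that $V\le0$ on $[\tau_-,\tau_+]$, and that $V>0$ on $I_-=(s_-,\tau_-)$ and on $I_+=(\tau_+,s_+)$.

**Proposition 1.** *Assume that $V^{-1/2}=\varphi\chi$ on $I_-\cup I_+$, where $\varphi$ and $\chi$ are positive $C^2$ functions such that*

- *$\varphi$ is defined and concave on all of $(s_-,s_+)$;*
- *$\chi$ is convex on $I_-$ and on $I_+$;*
- *the derivative of $\chi/\varphi$ is positive on $I_-$ and negative on $I_+$.*

*Then no solution $m:(s_-,s_+)\to\mathbb H$ of (2.1) satisfies*
$$
\operatorname{dist}_{\mathbb H}\big(m,\ \dot\varphi/\varphi+i\sqrt V\big)\to0\quad\text{as } s\to s_-\ \text{ and as } s\to s_+ . \tag{2.2}
$$

Put $\alpha=\dot\varphi/\varphi$, $\beta=\dot\chi/\chi$ and $k=\sqrt V$. On $I_-$ we have $\alpha<\beta$. Let $\mathcal D(s)$ be the closed disc with diameter $[\alpha+ik,\beta+ik]$.

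**Lemma 1.** *If a solution of (2.1) lies in $\mathcal D(s_0)$ at some $s_0\in I_-$, then it lies in $\mathcal D(s)$ for all $s\in[s_0,\tau_-)$.*

**Proof of Lemma 1.** Write $m=m_1+im_2$. The disc is the set where
$$
\mathcal E=(m_1-\alpha)(m_1-\beta)+(m_2-k)^2\le0 .
$$
We have
$$
\dot m_1=m_2^2-m_1^2-k^2,\qquad \dot m_2=-2m_1m_2,
$$
$$
\dot k=-(\alpha+\beta)k,\qquad \dot\alpha=\frac{\ddot\varphi}\varphi-\alpha^2,\qquad \dot\beta=\frac{\ddot\chi}\chi-\beta^2 .
$$
These give
$$
\dot{\mathcal E}=-(2m_1+\alpha+\beta)\,\mathcal E+\frac{\ddot\varphi}{\varphi}(\beta-m_1)-\frac{\ddot\chi}{\chi}(m_1-\alpha).
$$
The last two terms are nonpositive when $\alpha\le m_1\le\beta$. If $m_1$ lies outside this interval, its distance from the interval is at most $\mathcal E/(\beta-\alpha)$. Hence, on a compact subinterval of $I_-$, we have $\dot{\mathcal E}\le C\mathcal E$ wherever $\mathcal E>0$. By Gronwall's inequality $\mathcal E$ cannot become positive. ∎

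**Proof of Proposition 1.** Suppose that $m$ satisfies (2.2), and put $g=m_1-\alpha$.

Take $s_0\in I_-$. The solution that equals $\alpha+ik$ at $s_0$ has real part at least $\alpha$ on $[s_0,\tau_-)$, by Lemma 1. Its hyperbolic distance from $m$ is constant in $s$, and this constant tends to zero as $s_0\to s_-$. Hence $g\ge0$ on $I_-$.

The substitution $m(s)\mapsto-\overline{m(-s)}$ exchanges the roles of $I_-$ and $I_+$. The same argument therefore gives $g\le0$ on $I_+$.

At any zero of $g$ in $[\tau_-,\tau_+]$,
$$
\dot g=m_2^2-V-\ddot\varphi/\varphi>0 .
$$
Since $g\ge0$ on $I_-$, this forces $g(\tau_-)>0$. It also shows that $g$ cannot have a first zero in $(\tau_-,\tau_+]$. Thus $g(\tau_+)>0$, which contradicts $g\le0$ on $I_+$. ∎

## 3 The dilaton black holes

### 3.1 The metric and the radial equation

Put
$$
n=D-3,\qquad N=\frac4{a^2+2n/(n+1)},\qquad \sigma=2+\frac2n-N .
$$
Then $0\le\sigma<2+2/n$, and $\sigma=0$ exactly when $a=0$. Condition (1.2) is equivalent to $\sigma\le2$.

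In the coordinates of [4], the black hole has metric
$$
-H^{-\frac{Nn}{n+1}}f\,dt^2+H^{\frac N{n+1}}\big(f^{-1}dr^2+r^2d\Omega_{D-2}^2\big)
$$
and gauge field $A=-Qz^{-1}dt$, where
$$
y=r^n,\qquad z=y+c,\qquad H=\frac zy,\qquad f=1-\frac\varepsilon y,\qquad Q^2=Nc(c+\varepsilon).
$$
Here $c\ge0$ and $\varepsilon>0$, and the horizon is at $y=\varepsilon$. For $a=0$ we also allow $\varepsilon=0$, $c>0$, which is the extremal Reissner–Nordström black hole.

The test field has charge $e$ and mass $\mu\ge0$, and it satisfies
$$
(\nabla-ieA)^2\Psi=\mu^2\Psi .
$$
We substitute $\Psi=e^{-i\omega t}R(y)Y_\ell$, where $Y_\ell$ is a spherical harmonic. Put $q=eQ$, $\lambda=\ell(\ell+n)$ and $\Delta=y(y-\varepsilon)$. By complex conjugation we may assume $q\ge0$. A prime denotes $d/dy$, and $s$ is defined by $\partial_s=n\Delta\,\partial_y$. The radial equation is
$$
\ddot R+VR=0,\qquad V=G(\omega-\Phi)^2-W, \tag{3.1}
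$$
where
$$
G=y^\sigma z^N,\qquad \Phi=\frac qz,\qquad W=\Delta\big(\mu^2y^{2/n}H^{\frac N{n+1}}+\lambda\big).
$$

The tortoise coordinate $x$, defined by $dx=\sqrt G\,ds$, ranges over $\mathbb R$. The function $u=G^{1/4}R$ satisfies
$$
u_{xx}+\big[(\omega-\Phi)^2-U\big]u=0,\qquad U=\frac WG+\frac{(G^{1/4})_{xx}}{G^{1/4}} .
$$
As $x\to-\infty$ we have $U\to0$ and $\Phi\to\Phi_H=q/(\varepsilon+c)$. As $x\to+\infty$ we have $U\to\mu^2$ and $\Phi\to0$. The derivatives $U_x$ and $\Phi_x$ are integrable, and $(\log y)_x$ and $(\log z)_x$ tend to zero at both ends. Also
$$
\bar R\dot R=\bar uu_x-\tfrac14(\log G)_x|u|^2. \tag{3.2}
$$

We use two standard facts.

1. Since the coefficient is bounded, a solution that is $L^2$ near an end has $u_x\in L^2$ and $u,u_x\to0$ there. Two such solutions have an integrable constant Wronskian, so they are proportional.
2. If $\omega$ is real and the coefficient has a positive limit at an end, then $|u|^2+|u_x|^2$ stays between two positive constants near that end, for every $u\not\equiv0$.

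A nonzero solution is a **growing mode** if $\operatorname{Im}\omega>0$ and $u\in L^2(\mathbb R)$. It is a **real mode** if $\omega$ is real, $u$ is bounded, and
$$
u_x+i(\omega-\Phi_H)u\to0\quad(x\to-\infty),\qquad u_x-ipu\to0\quad(x\to+\infty). \tag{3.3}
$$
Here $p=\operatorname{sgn}(\omega)\sqrt{\omega^2-\mu^2}$ for $|\omega|>\mu$, and $p=i\sqrt{\mu^2-\omega^2}$ for $|\omega|\le\mu$.

### 3.2 Stability and instability

**Proposition 2.** *If $\sigma\le2$, there are no real modes, for any black hole and any $e,\mu,\ell$.*

**Proposition 3.** *If $\sigma\le2$, there are no growing modes, for any black hole and any $e,\mu,\ell$.*

**Proposition 4.** *Let $\sigma>2$, $c=1$ and $\mu=\ell=0$. Put*
$$
x_0=\frac1n\int_0^1y^{\sigma/2-2}(1+y)^{N/2}dy,\qquad \gamma=\frac{\log2}{4x_0}.
$$
*There are $q_0,\varepsilon_0>0$ such that, whenever $q\ge q_0$ and $0<\varepsilon\le\varepsilon_0\,q^{-2/(\sigma-2)}$, there is a growing mode with*
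$$
|\operatorname{Re}\omega-q/2|<\pi/x_0,\qquad \gamma/2<\operatorname{Im}\omega<2\gamma .
$$

The normalization $c=1$ only fixes the unit of length. These three propositions together prove the statement made in the Introduction.

### 3.3 Factorization of the potential

Put
$$
\varphi=\frac z{\sqrt G}=z^{-1/n}H^{\sigma/2},\qquad \theta=\frac{\sigma n}{n+1},
$$
and again $\alpha=\dot\varphi/\varphi$. Then
$$
\varphi^2V=(\omega z-q)^2-\Delta(\mu^2H^\theta+\lambda\varphi^2). \tag{3.4}
$$
For real $\omega$ with $0<\omega<\Phi_H$, the point $y_*=q/\omega-c$ lies outside the horizon. Where $V>0$ we have $V^{-1/2}=\varphi\chi$, with
$$
\chi=\frac{(1-X)^{-1/2}}{\omega|y-y_*|},\qquad X=\frac{\Delta(\mu^2H^\theta+\lambda\varphi^2)}{\omega^2(y-y_*)^2}.
$$

**Lemma 2.** *If $\sigma\le2$, then $\dot\varphi<0$ and $\ddot\varphi<0$.*

**Lemma 3.** *If $\sigma\le2$ and $0<\omega<\Phi_H$, then $\{V\le0\}$ is an interval containing $y_*$. On each side of this interval $\chi$ is convex in $s$. The derivative of $\chi/\varphi$ is positive on the left and negative on the right.*

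**Proof of Lemma 2.** Differentiation gives
$$
-\dot\varphi=\frac{y-\varepsilon}y\cdot\Big(\frac yz\Big)^{1-\sigma/2}\cdot\frac{y+n\sigma c/2}{z^{1/n}} .
$$
All three factors are positive and nondecreasing. For the last one this follows from $y+n\sigma c/2\le nz$. The first factor has positive derivative if $\varepsilon>0$. The second has positive derivative if $\varepsilon=0$, since then $\sigma=0$ and $c>0$. ∎

**Proof of Lemma 3.** *The side $y<y_*$.* A function $g$ is nondecreasing and log-convex in $s$ exactly when $\Delta g'/g$ is nonnegative and nondecreasing in $y$. This holds for $g=1/(y_*-y)$.

For $g=\Delta y^{-\kappa}z^{\nu}$ we have
$$
\frac{\Delta g'}g=\varepsilon+(2-\kappa)\frac{c(y-\varepsilon)}z+(2-\kappa+\nu)\frac{y(y-\varepsilon)}z .
$$
Both fractions on the right are nonnegative and nondecreasing. The functions $\Delta H^\theta$ and $\Delta\varphi^2$ correspond to $(\kappa,\nu)=(\theta,\theta)$ and $(\sigma,\sigma-2/n)$. In both cases the coefficients are nonnegative, because $\theta\le\sigma\le2$ and $n\ge1$.

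Hence $X$ is nondecreasing and convex in $s$. Where $X<1$, the same holds for $-\log(1-X)$. So $\chi$ is increasing and log-convex in $s$. Since $\dot\varphi<0$, the derivative of $\chi/\varphi$ is positive.

*The side $y>y_*$.* Put $b=1/(y-y_*)$. The functions
$$
yb,\qquad (y-\varepsilon)b,\qquad H,\qquad 1/z
$$
are nonincreasing and log-convex in $y$. Hence $\Delta b^2$ and $X$ are nonincreasing and convex in $y$.

Where $X<1$, put $J=(1-X)^{-1/2}$ and $K=-J'/J$. Then $K$ is nonnegative and nonincreasing. We have $\chi=bJ/\omega$ and
$$
\frac{\big(\Delta(bJ)'\big)'}J=-(\Delta b^2)'+\Delta bK^2-\frac{(\Delta b^2K)'}b\ \ge0 .
$$
Therefore $\ddot\chi\ge0$. Moreover
$$
\frac{\omega\chi}{\varphi}=J\cdot yb\cdot H^{1-\sigma/2}\cdot z^{1/n-1}.
$$
All four factors are nonincreasing, and $yb$ has negative derivative. So $\chi/\varphi$ has negative derivative.

Finally, $V(y_*)\le0$ by (3.4), and for $y\ne y_*$ the inequality $V\le0$ means $X\ge1$. The monotonicity of $X$ on the two sides shows that $\{V\le0\}$ is an interval. ∎

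**Proof of Proposition 2.** Let $u$ be a real mode. By (3.2) and (3.3), its flux $\mathcal F=\operatorname{Im}(\bar R\dot R)$ satisfies
$$
\mathcal F=\lim_{x\to-\infty}(\Phi_H-\omega)|u|^2=\lim_{x\to+\infty}\operatorname{Re}(p)\,|u|^2 .
$$
By fact 2, the first limit is nonzero unless $\omega=\Phi_H$, and the second is nonzero if $|\omega|>\mu$.

Suppose first that $|\omega|\le\mu$. Then $\mathcal F=0$, so $\omega=\Phi_H$. By (3.4),
$$
\varphi^2V\le\omega^2(y-\varepsilon)^2-\mu^2\Delta\le0 .
$$
If $|\omega|<\mu$, the bounded solution $u$ decays exponentially as $x\to+\infty$. If $|\omega|=\mu$, then $u_x\to0$ there. In both cases (3.2) shows that $\bar R\dot R\to0$ at both ends. Thus $\int(|\dot R|^2-V|R|^2)\,ds=0$, and $R$ is constant. Then $u=G^{1/4}R$ is unbounded, a contradiction.

Suppose now that $|\omega|>\mu$. Then $p(\Phi_H-\omega)>0$, so $0<\omega<\Phi_H$ and $\mathcal F>0$. The potential $V$ is positive near both ends. By (3.3), at both ends
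$$
\frac m{i\sqrt V}\to1,\qquad \frac{\alpha}{\sqrt V}\to0 .
$$
Hence (2.2) holds. By Lemmas 2 and 3 this contradicts Proposition 1. ∎

### 3.4 Complex frequencies

A continuity argument on the whole line would meet the thresholds $\omega=\pm\mu$ and $\omega=\Phi_H$. We avoid them by working on a finite interval first.

For $\operatorname{Im}\omega>0$ we have $V\notin[0,\infty)$. Let $\sqrt V$ be the root with positive imaginary part. It is holomorphic in $\omega$ and extends continuously to real $\omega$. Its real part has the sign of $\operatorname{Re}\omega-\Phi$, except that it vanishes when $\omega$ is real and $V\le0$.

For $\varepsilon<y_l<y_r<\infty$, impose the boundary conditions
$$
\dot R=(\alpha-i\sqrt V)R\ \text{ at } y_l,\qquad \dot R=(\alpha+i\sqrt V)R\ \text{ at } y_r . \tag{3.5}
$$

**Lemma 4.** *If $\sigma\le2$, the problem (3.1), (3.5) has no nonzero solution with $\operatorname{Im}\omega>0$.*

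**Proof of Lemma 4.** Call $\omega$ an eigenvalue if there is a nonzero solution $R$. Such a solution does not vanish at $y_l$ or $y_r$. Integration by parts over the interval gives
$$
\int\Big(|\dot R-\alpha R|^2-\frac{\ddot\varphi}\varphi|R|^2-V|R|^2\Big)ds
=i\sqrt V|R|^2\Big|_{y_l}+i\sqrt V|R|^2\Big|_{y_r}. \tag{3.6}
$$
The right side has nonpositive real part, and $\ddot\varphi<0$. Hence $\operatorname{Re}V>0$ somewhere in the interval.

Let $\operatorname{Im}\omega>0$. The imaginary part of (3.6) shows that $\operatorname{Re}\omega-\Phi$ must vanish somewhere in $[y_l,y_r]$. Combining this with $\operatorname{Re}V>0$ somewhere, we get
$$
\Phi(y_r)\le\operatorname{Re}\omega\le\Phi(y_l),\qquad \operatorname{Im}\omega<\Phi(y_l). \tag{3.7}
$$
In particular, there are no such eigenvalues for $q=0$.

Next we show that there is no real eigenvalue in $[\Phi(y_r),\Phi(y_l)]$. For such an eigenvalue $V>0$ somewhere, so $q>0$, and $y_*\in[y_l,y_r]$. By Lemma 3, $V$ is positive at one of the endpoints at least. The flux equals $-\operatorname{Re}\sqrt V\,|R|^2$ at $y_l$ and $\operatorname{Re}\sqrt V\,|R|^2$ at $y_r$. It is constant, so $V$ is positive at both endpoints. Then (3.5) says that $m=\alpha+i|V|^{1/2}$ at both endpoints. This contradicts Proposition 1.

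The eigenvalues are the zeros of a function that is continuous in $(\omega,q)$ for $\operatorname{Im}\omega\ge0$, $q\ge0$, and holomorphic in $\omega$ for $\operatorname{Im}\omega>0$. By (3.7), it is not identically zero for any $q$. Let $\mathcal Q$ be the set of $q\ge0$ for which it has a zero with $\operatorname{Im}\omega>0$.

The set $\mathcal Q$ is open in $[0,\infty)$ by Rouché's theorem. It is closed because, by (3.7), the zeros stay bounded and, by the previous paragraph, they cannot reach the real axis. Since $0\notin\mathcal Q$, the set is empty. ∎

**Proof of Proposition 3.** For a growing mode, fact 1 and (3.2) give $\int(|\dot R|^2-V|R|^2)\,ds=0$. Taking imaginary and real parts shows that $q>0$ and
$$
0<\operatorname{Re}\omega<\Phi_H,\qquad \operatorname{Im}\omega\le\Phi_H . \tag{3.8}
$$
Suppose that $\omega_0$ is such a frequency. Choose a vertical half-strip
$$
\mathcal S=\{|\operatorname{Re}\omega-\operatorname{Re}\omega_0|<\eta,\ \operatorname{Im}\omega>0\}
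$$
and points $y_-<y_+$ such that $\Phi(y_+)+\eta<\operatorname{Re}\omega<\Phi(y_-)-\eta$ on $\mathcal S$.

For $y_r>y_+$ and $\omega\in\mathcal S$, take a nonzero solution satisfying (3.5) at $y_r$. Its flux at $y_r$ is nonnegative, so
$$
\operatorname{Im}(\bar R\dot R)(y_+)\ \ge\ \int_{y_+}^{y_r}\operatorname{Im}V\,|R|^2ds\ \ge\ 2\eta\operatorname{Im}\omega\int_{y_+}^{y_r}|u|^2dx . \tag{3.9}
$$
We may therefore normalize $R(y_+)=1$. Then $\dot R(y_+)$ is a holomorphic map $\mathcal S\to\mathbb H$. By Montel's theorem these maps converge locally uniformly along a sequence $y_r\to\infty$.

The limit is not $\infty$. Otherwise, dividing by $\dot R(y_+)$ and using (3.9), we would obtain a nonzero solution vanishing identically for $y\ge y_+$. So the limit defines a holomorphic family of solutions $R_+$, and by (3.9) each of them has $u\in L^2$ near infinity. In the same way, the condition at $y_l$ gives, along a sequence $y_l\to\varepsilon$, a holomorphic family $R_-$ with $R_-(y_-)=1$ and $u\in L^2$ near the horizon.

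By Lemma 4, the Wronskians of the approximating solutions have no zeros in $\mathcal S$. By Hurwitz's theorem, the Wronskian of $R_-$ and $R_+$ either has no zeros in $\mathcal S$ or vanishes identically. It vanishes at $\omega_0$ by fact 1. Hence every point of $\mathcal S$ is the frequency of a growing mode. This contradicts (3.8). ∎

### 3.5 Couplings above the critical value

For $\sigma>2$ the integral $x_0$ converges. A nearly extremal black hole then reflects waves back towards the barrier, and we use this to construct a growing mode.

Let $c=1$ and $\mu=\ell=0$. Put $\eta=q^{-2/(\sigma-2)}$ and $\omega=q/2+w$, with $w$ in the rectangle
$$
\mathcal K=\{|\operatorname{Re}w|\le\pi/x_0,\ \ \gamma/2\le\operatorname{Im}w\le2\gamma\}.
$$
It suffices to consider an arbitrary sequence of parameters with $q\to\infty$ and $\varepsilon/\eta\to0$, and to find a mode for all but finitely many of its terms.

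We have $V=k^2$, where
$$
k=\sqrt G\,\Big(q\,\frac{y-1}{2z}+w\Big),\qquad \operatorname{Im}k>0 .
$$
For a solution $R$, define
$$
h=\frac{\dot k}{2k},\qquad E=\frac{\dot h-h^2}k,\qquad \varrho=\frac{\dot R+(h+ik)R}{\dot R+(h-ik)R},\qquad \varsigma=\frac1\varrho .
$$
Equation (3.1) becomes
$$
\dot\varrho=2ik\varrho+\tfrac i2E(\varrho-1)^2,\qquad \dot\varsigma=-2ik\varsigma-\tfrac i2E(1-\varsigma)^2 . \tag{3.10}
$$

Fix a large number $L$ and put
$$
y_1=L\eta,\qquad y_2=1-Lq^{-1/2},\qquad y_3=1+Lq^{-1/2},\qquad \delta=L^{1-\sigma/2}+L^{-2}.
$$
The estimates below hold uniformly in $w\in\mathcal K$, sufficiently far along the sequence. Their constants do not depend on $L$.

On $[y_1,y_2]\cup[y_3,\infty)$ we have $y^2/2\le\Delta\le y^2$ and $|k|\ge q\sqrt G\,|y-1|/(4z)$. With $P=1+y/|y-1|$, we also have $|(\log k)'|\le CP/y$ and $|(\log k)''|\le CP^2/y^2$. Therefore
$$
\int|E|\,ds\ \le\ \frac Cq\int\frac{y^{-\sigma/2}z^{\sigma/2-1/n}P^2}{|y-1|}\,dy\ \le\ C\delta , \tag{3.11}
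$$
where the integrals are taken over these two intervals.

**Lemma 5.** *There is a solution $R_+$, holomorphic in $w$, with $u\in L^2$ near infinity, such that*
$$
\varrho(y_2)=2^{-1/2}e^{i\vartheta_+}+O(\delta),
$$
*where $\vartheta_+$ is real and independent of $w$.*

**Lemma 6.** *There is a solution $R_-$, holomorphic in $w$, with $u\in L^2$ near the horizon, such that*
$$
\varrho(y_2)=e^{i\vartheta_-}e^{2ix_0w}+O(\delta),
$$
*where $\vartheta_-$ is real and independent of $w$.*

**Proof of Lemma 5.** For $y\ge y_3$, consider the integral form of (3.10),
$$
\varsigma(y)=\frac i2\int_y^\infty\exp\Big(2i\int_y^{\tilde y}k\,ds\Big)\,E\,(1-\varsigma)^2\,d\tilde s .
$$
The exponential has modulus at most one. By (3.11), iteration gives a solution, holomorphic in $w$, with $|\varsigma|\le C\delta$ and $\varsigma\to0$ at infinity. The corresponding solution $R_+$ has $u_x/u\to i\omega$, so $u$ decays exponentially.

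On $[y_2,y_3]$ put $y=1+q^{-1/2}t$. The equation converges to
$$
R_{tt}+B^2t^2R=0,\qquad B=\frac{\sqrt{G(1)}}{4n}.
$$
The values of $\varrho$ at $t=\pm L$ converge to those defined for this equation with $k=Bt$.

The limit equation has even and odd solutions $|t|^{1/2}J_{-1/4}(\xi)$ and $\operatorname{sgn}(t)|t|^{1/2}J_{1/4}(\xi)$, where $\xi=Bt^2/2$. For large $|t|$ their oscillating factors are $\cos(\xi-\pi/8)$ and $\operatorname{sgn}(t)\cos(\xi-3\pi/8)$, with equal amplitudes. Take the combination that contains only $e^{i\xi}$ as $t\to+\infty$. As $t\to-\infty$, the coefficients of $e^{i\xi}$ and $e^{-i\xi}$ in it have moduli in the ratio $\sqrt2:2$. Thus this solution satisfies
$$
\varsigma(L)=O(L^{-2}),\qquad |\varrho(-L)|=2^{-1/2}+O(L^{-2}).
$$
The limit equation is real, so the map $\varsigma(L)\mapsto\varrho(-L)$ is a Möbius automorphism of the unit disc. It therefore preserves hyperbolic distance. Since $R_+$ has $\varsigma(y_3)=O(\delta)$, the lemma follows. ∎

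**Proof of Lemma 6.** Take the Frobenius solution
$$
R_-=(y-\varepsilon)^{-ik(\varepsilon)/(n\varepsilon)}\big(1+O(y-\varepsilon)\big).
$$
It is holomorphic in $w$, and it decays exponentially as $x\to-\infty$.

The function $v=\dot R_-/R_-+ik$ is analytic at $y=\varepsilon$ and vanishes there. It satisfies $\dot v=-v^2+2ikv+i\dot k$. Since $\operatorname{Im}k>0$,
$$
|v|'\le\frac{|v|^2}{n\Delta}+|k'|,\qquad |k'|\le C_0\,q\,y^{\sigma/2-1}\quad(y\le\eta).
$$
Fix $t_0\in(0,1)$ with $4C_0t_0^{\sigma/2-1}<1$. We claim that
$$
|v|\le2C_0\,q\,(y-\varepsilon)\,y^{\sigma/2-1}\qquad(\varepsilon<y\le t_0\eta).
$$
The bound holds near $y=\varepsilon$. As long as it holds, we have $|v|^2/(n\Delta)<C_0\,q\,y^{\sigma/2-1}$, and integration reproduces the bound with strict inequality. This proves the claim.

Now put $y=\eta t$. The equation converges on compact subsets of $t>0$ to
$$
n^2(t^2R_t)_t+\tfrac14t^{\sigma-2}R=0 .
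$$
By the claim, every subsequential limit of $R_-/R_-(t_0\eta)$ satisfies $|R_t/R|\le Ct^{\sigma/2-2}$ on $(0,t_0]$. Since $\sigma>2$, such a limit is bounded at $t=0$.

The bounded solutions of the limit equation are the multiples of a single real solution, which does not depend on $w$. The other solutions grow like $1/t$. The rescaled $k$ and $h$ also have real limits independent of $w$. Hence $\varrho(y_1)$ converges, uniformly in $w$, to a constant of modulus one.

On $[y_1,y_2]$, equation (3.10), the bound (3.11) and $\operatorname{Im}k>0$ give
$$
\varrho(y_2)=\exp\Big(2i\int_{y_1}^{y_2}k\,ds\Big)\varrho(y_1)+O(\delta).
$$
The integral is the sum of a real number independent of $w$ and the term $w\int_{y_1}^{y_2}\sqrt G\,ds$. By dominated convergence the last integral tends to $x_0$. ∎

**Proof of Proposition 4.** The solutions $R_-$ and $R_+$ are proportional when their values of $\varrho(y_2)$ agree. By Lemmas 5 and 6, this is an equation of the form
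$$
e^{2ix_0w}-2^{-1/2}e^{i\vartheta}=O(\delta),
$$
with $\vartheta$ real and both sides holomorphic in $w$.

The left side has a simple zero with $\operatorname{Im}w=\gamma$ and $|\operatorname{Re}w|\le\pi/(2x_0)$. The circle of radius $\gamma/3$ about this zero lies in the interior of $\mathcal K$. On that circle the modulus of the left side has a positive lower bound independent of $\vartheta$. Choose $L$ so large that the error $O(\delta)$ is smaller than this bound. Rouché's theorem then gives a solution $w$ inside the circle, and this is the required growing mode. ∎

## 4 Conclusions

We have classified the dilaton couplings for which the static black holes of the theory (1.1) are mode stable against charged scalar test fields. In the range (1.2) there are neither real nor growing modes. Outside it there are growing modes near extremality, already for massless $s$-waves.

The threshold has a thermodynamic meaning. The Hawking temperature is
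$$
T_H=\frac n{4\pi}\,\varepsilon^{1-\sigma/2}(\varepsilon+c)^{-N/2},
$$
so the stable couplings are exactly those for which $T_H$ stays bounded as $\varepsilon\to0$ at fixed $c>0$. The Reissner–Nordström and string black holes are stable in every dimension. The Kaluza–Klein family is stable for $D\ge5$ and contains unstable black holes for $D=4$.

The results concern separated modes of a minimally coupled test field. For $D=4$ and $a=\mu=0$, Proposition 2 gives the qualitative statement behind the hypothesis of [12]; we have not derived the quantitative form used there. For couplings above the threshold, we have not determined how far from extremality the instability persists.
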